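\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\CC{\mathbb C}
\def\WW{\mathcal W}
\def\cI{\mathcal I}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fm{\mathfrak m}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{All linear relations among the derivatives of $\sigma$\\ on strata of the Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matsutani and Previato exhibited $k+1$ derivatives of the $\sigma$-function of a curve $y^r=f(x)$ which do not vanish on the Abel image $\WW^k$ of the $k$-th symmetric product, while their lower derivatives do. Nakayashiki extended the principal one to all curves. We determine all linear relations with constant coefficients among the derivatives of every order, on every translate of every $\WW^k$, for every pointed compact Riemann surface. The derivatives whose multi-index contains one of $\binom{n_k+k}{k}$ explicit lists of hook lengths form a basis. The relations are exactly those obtained by expanding the equation $\sigma=0$ in the remaining $g-1-k$ points. Every first non-vanishing derivative is expressed by Frobenius--Stickelberger determinants. The basis on $\WW^k$ depends only on the Weierstrass gaps. We show that the vanishing of an individual derivative does not, even for hyperelliptic curves.
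\end{abstract}

\noindent Key words: sigma function, strata of the Jacobian, Weierstrass gaps, hook lengths, maximal minors.

\bigskip
\centerline{\textbf{Guide to Symbols}}
\[
\begin{array}{ll}
G,\ N(i) & \mbox{gaps and non-gaps at $\infty$}\\
\nu_m,\ u_m\quad(m\in G) & \mbox{holomorphic one-forms (\ref{eq:nu}) and coordinates on $\CC^g$}\\
w,\ \kappa,\ \Pi,\ \WW^k & \mbox{Abel map, projection, period lattice, strata}\\
E,\ d,\ n,\ Z & \mbox{data of a translated stratum (\ref{eq:Z})}\\
|I|,\ \wt I,\ \preceq & \mbox{order, weight and ordering (\ref{eq:order}) of multi-indices}\\
h(a,j),\ \natural_B,\ \natural & \mbox{hook lengths and their lists (\ref{eq:natural})}\\
A,\ F_B,\ \fa & \mbox{a matrix, its maximal minors and their ideal, Section 4}\\
q_\gamma,\ V_E & \mbox{Taylor coefficients (\ref{eq:q}) and their span}
\end{array}
\]

\section{Introduction}

Riemann's singularity theorem gives the multiplicity of the theta function at a point of its divisor, but it does not name the partial derivatives that are non-zero there. To invert Abelian integrals on the strata $\WW^k$ one needs to know them. \^Onishi \cite{O} found such a derivative of Klein's $\sigma$-function on each stratum of a hyperelliptic Jacobian. Matsutani and Previato \cite{MP} treated the curves $y^r=f(x)$ by means of Young diagrams. Nakayashiki and Yori \cite{NY} passed to $(r,s)$ curves, and Nakayashiki \cite{N} to arbitrary pointed curves and to translates of the strata. Further results on first derivatives are due to Ayano \cite{A}.

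We recall these results, labelling the coordinates of $\CC^g$ by the gaps at the base point $\infty$. (The index $i$ of \cite{MP} corresponds to the $i$-th largest gap.) Let $0=N(0)<N(1)<\cdots$ be the non-gaps, let $1\le k\le g-1$, and let $n_k$ be the number of non-gaps smaller than $g-k$. There are $n_k+k$ gaps $\ge g-k$. For a set $M=\{m_0>m_1>\dots>m_{n_k-1}\}$ of $n_k$ of them put
\[
\natural(M):=\{m_0-N(0),\ m_1-N(1),\ \dots,\ m_{n_k-1}-N(n_k-1)\}.
\]
This is again a set of gaps. Choosing the $n_k$ smallest gives the list $\natural_k$ of \cite{MP}, whose sum is denoted $N_k$. Replacing the largest of these by one of the $k$ remaining gaps gives the lists $\natural_k^{(i)}$. For a multi-index $I$ we write $\sigma_I=\big(\prod_{m\in I}\partial/\partial u_m\big)\sigma$.

\begin{theorem}[\cite{O,MP,NY,N}]\label{known}
The derivative $\sigma_I$ vanishes on $\WW^k$ if $I$ has fewer than $n_k$ entries, or if their sum is less than $N_k$. The derivative $\sigma_{\natural_k}$ does not vanish identically on $\WW^k$. For the curves $y^r=f(x)$, neither do the $\sigma_{\natural_k^{(i)}}$.
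\end{theorem}

The main theorem of \cite{MP}, Theorem 5.15 there, thus places $k+1$ elements in the family $\cI_k$ of multi-indices of first non-vanishing derivatives. It is noted there that $\cI_k$ has other elements. Table 1.1 shows some of the lists $\natural(M)$.

\begin{center}\small
Table 1.1\\[3pt]
\begin{tabular}{c|c|c|c|c}
\hline
$(r,s)$ & $k$ & $\natural_k$ & $\natural_k^{(i)}$ & other $\natural(M)$\\
\hline
$(2,9)$ & 1 & $\{5,1\}$ & $\{7,1\}$ & $\{7,3\}$\\
$(2,11)$ & 2 & $\{5,1\}$ & $\{7,1\},\{9,1\}$ & $\{7,3\},\{9,3\},\{9,5\}$\\
$(3,7)$ & 1 & $\{8,2\}$ & $\{11,2\}$ & $\{11,5\}$\\
$(3,7)$ & 2 & $\{5,1\}$ & $\{8,1\},\{11,1\}$ & $\{8,2\},\{11,2\},\{11,5\}$\\
$(4,5)$ & 1 & $\{7,2\}$ & $\{11,2\}$ & $\{11,3\}$\\
$(5,7)$ & 4 & $\{11,4,1\}$ & $\{13,4,1\},\dots,\{23,4,1\}$ & 30 more\\
\hline
\end{tabular}
\end{center}

In this article we describe the restrictions of all the derivatives.

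\begin{theorem}\label{intro}
For every pointed compact Riemann surface and $1\le k\le g-1$, the following hold on the preimage of $\WW^k$ in $\CC^g$.
\begin{enumerate}
\item The derivatives $\sigma_K$ such that $K$ contains some $\natural(M)$ form a basis of the complex vector space spanned by all partial derivatives of $\sigma$.
\item A polynomial $p(\xi)$ satisfies $p(\partial)\sigma=0$ if and only if it is a linear combination of the Taylor coefficients, with respect to $z_1,\dots,z_{g-1-k}$, of
\[
\exp\Big(\sum_{m\in G}\xi_m\sum_{i=1}^{g-1-k}\int_0^{z_i}\nu_m\Big).
\]
\end{enumerate}
\end{theorem}

Theorem \ref{main} is more precise. It covers the translates of $\WW^k$ and the case $k=0$, hence every point of the theta divisor, special divisors included. It decides the vanishing of any given $\sigma_I$ by finite linear algebra. Theorem \ref{algebraic} determines the whole family $\cI_k$ and gives an algebraic formula for each of its members. One might hope that the Young diagram alone decides whether a given $\sigma_I$ vanishes. For $(r,s)$ curves it does so up to order $n_k$ and up to weight $N_k$. Proposition \ref{moduli} shows that both limits are sharp, and that the hope fails for the curves of \cite{MP} too.

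Several ingredients have precedents. England and Gibbons \cite{EG} produce relations on the strata of the cyclic $(4,5)$ curve by expanding as points tend to $\infty$. This is the easy implication in Theorem \ref{intro} (2); our point is that it gives every relation. The determinantal equations of $\WW^d$ and of its tangent cone are due to Kempf \cite{Ke}, and we compute them in the manner of \cite{SW}. Lemma \ref{ideal} is a local form of the theta-duality between $\WW^k$ and $\WW^{g-1-k}$, proved for schemes by Pareschi and Popa \cite[\S8.1]{PP}. Proposition \ref{normal} adapts the diagonal Gr\"obner bases known for generic and Hankel matrices \cite{St,C}; see \cite{FGH} for the monomial ideals that occur. We connect these with the derivatives of $\sigma$ through quasi-periodicity.

Section 2 contains the notation and the combinatorics. Section 3 reduces the problem to an ideal of power series, Section 4 studies that ideal, and the main results are in Section 5.

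\section{The pointed curve and the strata of its Jacobian}

Let $X$ be a compact Riemann surface of genus $g\ge1$, let $\infty$ be any point of $X$, and let $z$ be a local parameter there. The set $G$ of gaps consists of the $g$ integers $m$ such that some holomorphic one-form vanishes at $\infty$ to order exactly $m-1$. Fix any basis of the form
\begin{equation}\label{eq:nu}
\nu_m=z^{m-1}\Big(1+\sum_{l\ge1}b_{m,l}z^l\Big)dz\qquad(m\in G).
\end{equation}
It gives coordinates $(u_m)_{m\in G}$ on $\CC^g$, a period lattice $\Pi$, the projection $\kappa:\CC^g\to\CC^g/\Pi$, and the Abel map $w$ with base point $\infty$. Put $\WW^k:=w(\Sym^kX)$. For $\omega=\sum c_m\nu_m$ we denote the linear form $\sum c_mv_m$ by $\omega[v]$.

Throughout we fix $0\le k\le g-1$ and an effective divisor $E=Q_1+\dots+Q_d$, where
\begin{equation}\label{eq:Z}
d:=g-1-k,\qquad n:=\dim H^0(X,\mathcal O(E)),\qquad Z:=\kappa^{-1}\big(w(E)+\WW^k\big).
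\end{equation}
We call $E=d\infty$ the \emph{standard case}; then $Z=\kappa^{-1}(\WW^k)$ and $n=n_k$.

Trivialize $L:=\mathcal O(E)$ near $\infty$. By Riemann--Roch, $H^0(L)$ and $H^0(K_X\otimes L^{-1})$ have bases
\[
e_a=z^{\alpha_a}+\cdots\quad(1\le a\le n),\qquad t_j=(z^{\beta_j}+\cdots)\,dz\quad(1\le j\le n+k),
\]
with $\alpha_1<\dots<\alpha_n$ and $\beta_1<\dots<\beta_{n+k}$. The product $e_at_j$ is a holomorphic one-form, so $h(a,j):=\alpha_a+\beta_j+1$ is a gap. For $B=\{j_1<\dots<j_n\}\subset\{1,\dots,n+k\}$ put
\begin{equation}\label{eq:natural}
\natural_B:=\{h(1,j_1),\dots,h(n,j_n)\},\qquad \natural:=\natural_{\{1,\dots,n\}}.
\end{equation}
The entries of $\natural_B$ increase strictly, and they determine $B$. They are the diagonal hook lengths of the Young diagram with Frobenius characteristics $(\alpha_1,\dots,\alpha_n;\beta_{j_1},\dots,\beta_{j_n})$. In the standard case $\alpha_a=d-N(n-a)$, and the numbers $\beta_j+d+1$ are the gaps larger than $d$. So the $\natural_B$ are the lists $\natural(M)$, and $\natural=\natural_k$.

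A \emph{multi-index} $I$ is a finite multiset of gaps. Its order $|I|$ is the number of its entries and its weight $\wt I$ is their sum. We write $I+J$ for the union with multiplicities, $v^I=\prod_{m\in I}v_m$, and $I!$ for the product of the factorials of the multiplicities. We call $K$ \emph{admissible} if $\natural_B\subseteq K$ for some $B$. For integers $c\ge1$ put $\deg_cI:=\sum_{m\in I}\min(m,c)$, and define
\begin{equation}\label{eq:order}
J\preceq I\quad\Longleftrightarrow\quad \deg_cJ\le\deg_cI\ \mbox{ for all }c\ge1 .
\end{equation}
The numbers $\deg_cI$ determine $I$ and are additive, so $\preceq$ is a partial order compatible with $+$. The relation $J\preceq I$ implies $|J|\le|I|$ and $\wt J\le\wt I$. Comparing $(\deg_1,\deg_2,\dots)$ lexicographically refines $\preceq$ to a total order in which every element has finitely many predecessors. ``Increasing order'' refers to this total order.

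Given rows $a_1\le\dots\le a_l$ and columns $j_1<\dots<j_l$, a \emph{matching} pairs them bijectively. Its multi-index consists of the $h(a,j)$ for its pairs $(a,j)$. It has a \emph{crossing} if it contains pairs $(a,j')$ and $(a',j)$ with $a<a'$ and $j<j'$.

\begin{lemma}\label{order}
\begin{enumerate}
\item If $m\in G$ and $\wt I\ge m$, then $\{m\}\preceq I$.
\item The multi-index of a matching with a crossing is $\succ\{h(a_1,j_1),\dots,h(a_l,j_l)\}$.
\item $\natural\prec\natural_B$ for $B\neq\{1,\dots,n\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\min(\cdot,c)$ is non-decreasing and subadditive, which gives (1) and (3). For a crossing, $h(a,j')$ and $h(a',j)$ lie strictly between $h(a,j)$ and $h(a',j')$, and the two pairs have the same sum. By concavity, $\{h(a,j),h(a',j')\}\prec\{h(a,j'),h(a',j)\}$. Undoing crossings therefore lowers the multi-index strictly, and the process ends with the pairs $(a_i,j_i)$.
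\end{proof}

For admissible $K$ let $B(K)$ be the lexicographically first $B$ with $\natural_B\subseteq K$. With $j_0:=0$, put
\[
Y_B:=\{h(a,j)\ :\ 1\le a\le n,\ j_{a-1}<j<j_a\}.
\]

\begin{lemma}\label{greedy}
The set $Y_B$ has $j_n-n$ elements and is disjoint from $\natural_B$. If $\natural_B\subseteq K$, then $B=B(K)$ if and only if $K$ contains no element of $Y_B$.
\end{lemma}

\begin{proof}
For $j\le j_n$ define $a$ by $j_{a-1}<j\le j_a$. Then $h(a,j)$ increases strictly with $j$, which gives the first sentence. If $K$ contains $h(a,j)$ with $j_{a-1}<j<j_a$, then replacing $j_a$ by $j$ gives an earlier set whose list lies in $K$. Conversely, if $B\neq B(K)$, the first place where they differ provides such a pair $(a,j)$.
\end{proof}

\section{The $\sigma$-function}

By $\sigma$ we mean Riemann's theta function, written in the coordinates $u_m$, translated so that its divisor is $\kappa^{-1}(\WW^{g-1})$, and multiplied by the exponential of any polynomial of degree at most two. Klein's function of an $(r,s)$ curve is of this kind. For $\ell\in\Pi$ we have
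\begin{equation}\label{eq:quasi}
\sigma(u+\ell)=c(\ell)\,e^{\eta(\ell)\cdot u}\,\sigma(u),
\end{equation}
where $c(\ell)\ne0$ and $\eta:\Pi\to\CC^g$ is additive. The Legendre relation says that $\eta(\ell)\cdot\ell'-\eta(\ell')\cdot\ell$ is $\pm2\pi\sqrt{-1}$ times the intersection form of $\Pi=H_1(X,\mathbb Z)$.

\begin{lemma}\label{dense}
A polynomial on $\CC^g$ which vanishes on $\eta(\Pi)$ is zero.
\end{lemma}

\begin{proof}
The intersection form is non-degenerate on $\Pi\otimes\CC$, and it factors through the linear extension of $\ell\mapsto(\ell,\eta(\ell))\in\CC^{2g}$. This map is therefore injective, hence bijective. So the group $\eta(\Pi)$ contains a basis of $\CC^g$ together with all its integer combinations.
\end{proof}

Let $S:=\CC[[v_m:m\in G]]$, with maximal ideal $\fm$. The pairing $\langle p,f\rangle:=(p(\partial)f)(0)$ identifies $S$ with the full linear dual of $\CC[\xi]=\CC[\xi_m:m\in G]$. We use $\perp$ for this pairing.

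\begin{proposition}\label{inverse}
Let $Y\subset\CC^g$ be invariant under $\Pi$, and let $\fb\subset S$ be the ideal generated by the Taylor series $\sigma(u+v)$, $u\in Y$. Then $p(\partial)\sigma$ vanishes on $Y$ if and only if $p\in\fb^\perp$. In particular, if $\sigma_I$ vanishes on $Y$, so does $\sigma_J$ for every $J\subseteq I$.
\end{proposition}

\begin{proof}
Since $(p(\partial)\sigma)(u)=\langle p,\sigma(u+v)\rangle$, the condition is sufficient. Suppose that $p(\partial)\sigma$ vanishes on $Y$, and let $u\in Y$. By (\ref{eq:quasi}), the polynomial
\[
y\longmapsto\langle p,e^{y\cdot v}\sigma(u+v)\rangle=\sum_J\frac{y^J}{J!}\,\langle p,v^J\sigma(u+v)\rangle
\]
vanishes on $\eta(\Pi)$. By Lemma \ref{dense} all its coefficients are zero. As $p$ is orthogonal to a power of $\fm$, it is orthogonal to $S\cdot\sigma(u+v)$. Finally, if $v^J$ occurs in $f\in\fb$ and $J\subseteq I$, then $v^I$ occurs in $v^{I-J}f$.
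\end{proof}

\section{Determinantal expression of the Taylor series of $\sigma$}

We say that a series \emph{starts with} $v^K$ if it has the form $v^K+\sum_{I\succ K}c_Iv^I$. A product of such series starts with the product of their first monomials.

\begin{proposition}\label{matrix}
There is an $n\times(n+k)$ matrix $A$ over $S$ with the following properties.
\begin{enumerate}
\item The entry $A_{aj}$ starts with $v_{h(a,j)}$, and its linear part is $(e_at_j)[v]$.
\item Let $D=P_1+\dots+P_k$ consist of distinct points of $X\setminus\{\infty\}$, and let $\kappa(u)=w(E+D)$. Then
\begin{equation}\label{eq:det}
\sigma(u+v)=U(v)\det\begin{pmatrix}A(v)\\ C(v)\end{pmatrix},
\end{equation}
where $U$ is a unit of $S$ and $C$ is a $k\times(n+k)$ matrix over $S$ with $C(0)=(t_j(P_i))$. The values at $P_i$ are taken in any local trivialization.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The family of line bundles.} Residues are taken at $\infty$. The number $\Res(z^{-m}\nu_{m'})$ is $1$ for $m'=m$ and $0$ for $m'>m$. So there are polynomials $\rho_m$ of degree $m$ in $z^{-1}$ with $\Res(\rho_m\nu_{m'})=\delta_{mm'}$. Put $\rho:=\sum v_m\rho_m$, so that $\Res(\rho\omega)=\omega[v]$. Let $\mathcal N_v$ be the line bundle whose sections are the functions $y$, holomorphic away from $\infty$, for which $e^{-\rho}y$ is holomorphic at $\infty$. By the exponential sequence and Serre duality its class is $\kappa(v)$. (To check the sign, note that $\mathcal O(P-\infty)$ has the transition function $1-z(P)/z=\exp(-\sum_l z(P)^lz^{-l}/l)$.)

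We work over $S_l:=S/\fm^l$, where $e^{-\rho}$ is a polynomial in $z^{-1}$. Let $\Gamma\subset\Gamma_D$ be the spaces of sections of $L$ and of $L(D)$ with a pole of any order at $\infty$, and let $H:=\CC((z))/\CC[[z]]$. The first cohomology of the family $L(D)\otimes\mathcal N_v$ is the cokernel of
\[
T:\Gamma_D\otimes S_l\longrightarrow H\otimes S_l,\qquad y\longmapsto e^{-\rho}y .
\]
The reduced theta divisor in $\mathrm{Pic}^{g-1}X$ is defined by the zeroth Fitting ideal of the first direct image of a Poincar\'e bundle \cite[IV.3, IV.4]{ACGH}, and this commutes with base change. Hence $\sigma(u+v)$ generates the zeroth Fitting ideal of $\operatorname{coker}T$. Write $T=T_0+T_1$, where $T_0$ takes the polar part and $T_1y=(e^{-\rho}-1)y$.

\emph{A splitting.} Define $\pi:H\to\CC^{n+k}$ by $\pi(x)=(\Res xt_j)_j$. By Serre duality $\ker\pi=T_0\Gamma$. The span $H'$ of the $z^{-\beta_j-1}$ maps isomorphically under $\pi$, by a triangular matrix. Thus each $x\in H$ is uniquely $x_0+x'$ with $x_0\in T_0\Gamma$ and $x'\in H'$. If $x$ has a pole of order at most $b$, then $\Res xt_j=0$ for $\beta_j\ge b$, so $x'$ and $x_0$ also have poles of order at most $b$. Choose a linear map $R:H\to\Gamma$, zero on $H'$, with $T_0Rx=x_0$. Then $R$ does not increase the order of the pole, and
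\[
\Gamma_D=\im R\ \oplus\ \langle e_1,\dots,e_n\rangle\ \oplus\ \langle y_1,\dots,y_k\rangle .
\]
Here $y_i$ is a section of $L$ whose only pole on the affine curve $X\setminus\{\infty\}$ is a simple one at $P_i$.

\emph{The matrix.} The operator $\Phi:=1+T_1R$ on $H\otimes S_l$ is invertible, because $T_1\equiv0$ modulo $\fm$. For $x\in\ker\pi$ we have $\Phi x=TRx$. So $\pi\Phi^{-1}$ is surjective with kernel $T(\im R\otimes S_l)$. Therefore $\operatorname{coker}T$ is presented by the square matrix with rows
\begin{equation}\label{eq:A}
A_a:=-\pi\Phi^{-1}Te_a=-\pi\sum_{p\ge0}(-T_1R)^pT_1e_a,\qquad C_i:=-\pi\Phi^{-1}Ty_i .
\end{equation}
These rows are compatible as $l$ grows, and $A$ does not involve $D$. The two series in (\ref{eq:det}) generate the same ideal modulo every $\fm^l$, hence differ by a unit of $S$. By the residue theorem $C_{ij}(0)$ is the residue of $y_it_j$ at $P_i$, which is $t_j(P_i)$ after scaling $y_i$. This proves (2).

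By (\ref{eq:A}), $A_{aj}$ has no constant term, and its linear part is $\Res(\rho e_at_j)=(e_at_j)[v]$. This is $v_{h(a,j)}$ plus a combination of the $v_m$ with $m>h(a,j)$. The coefficient of $v^I$ in $e^{-\rho}$ has a pole of order at most $\wt I$. So the coefficient of $v^I$ in $(T_1R)^pT_1e_a$ has a pole of order at most $\wt I-\alpha_a$. Its residue against $t_j$ is zero unless $\wt I\ge h(a,j)$. Lemma \ref{order} (1) now gives (1).
\end{proof}

In the rest of this section, $A$ is \emph{any} $n\times(n+k)$ matrix over $S$ in which $A_{aj}$ starts with $v_{h(a,j)}$. Let $F_B$ be its maximal minor on the columns $B$, and let $\fa$ be the ideal generated by the $F_B$. For admissible $K$ put
\[
\hat F_K:=v^{K-\natural_{B(K)}}F_{B(K)} .
\]

\begin{proposition}\label{normal}
\begin{enumerate}
\item $F_B$ starts with $v^{\natural_B}$, and so $\hat F_K$ starts with $v^K$.
\item Every element of $\fa$ is a convergent sum $\sum_Ka_K\hat F_K$ with $a_K\in\CC$. In particular every non-zero element of $\fa$ contains an admissible monomial.
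\item The space $\fa^\perp$ has a basis, indexed by the non-admissible $I$, of the form
\[
p_I=\xi^I-\sum_{K\prec I,\ K\ \mathrm{admissible}}c_{IK}\,\xi^K .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) follows by expanding the determinant and applying Lemma \ref{order} (2).

(2) Call $v^JF_B$ a \emph{product} with \emph{label} $J+\natural_B$. Each label $K$ belongs to finitely many products, and these lie in $\fm^{|K|}$. So infinite linear combinations of products converge, and every element of $\fa$ is such a combination. Let $\fa_{\succ K}$ consist of the combinations of products with labels $\succ K$. We claim that every product $v^JF_B$ with label $K$ is congruent to $\hat F_K$ modulo $\fa_{\succ K}$.

We use induction on the sum of the elements of $B=\{j_1<\dots<j_n\}$. If $B=B(K)$ there is nothing to prove. Otherwise Lemma \ref{greedy} gives $m=h(a,j)\in J$ with $j_{a-1}<j<j_a$. Write $B\cup\{j\}=\{i_1<\dots<i_{n+1}\}$, so that $i_a=j$ and $i_{a+1}=j_a$. Let $B_l$ be this set with $i_l$ removed. A determinant with the row $a$ repeated is zero, so
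\[
\sum_{l=1}^{n+1}(-1)^lA_{a,i_l}F_{B_l}=0 .
\]
Put $K_l:=\{h(a,i_l)\}+\natural_{B_l}$. Then $A_{a,i_l}F_{B_l}\equiv v_{h(a,i_l)}F_{B_l}$ modulo $\fa_{\succ K_l}$. Each $K_l$ is the multi-index of a matching of the rows $1,\dots,a,a,\dots,n$ with the columns $i_1,\dots,i_{n+1}$. For $l=a$ and $l=a+1$ it is the matching without crossings, and $K_a=K_{a+1}$. For $l<a$ the pairs $(l,i_{l+1})$ and $(a,i_l)$ cross. For $l>a+1$ the pairs $(a,i_l)$ and $(l-1,i_{l-1})$ cross. In these cases $K_l\succ K_a$ by Lemma \ref{order} (2). Since $B_a=B$, we obtain
\[
v_mF_B\equiv v_{h(a,j_a)}F_{B_{a+1}}\pmod{\fa_{\succ K_a}} .
\]
Multiply by $v^{J-\{m\}}$. The set $B_{a+1}$ has a smaller sum than $B$, so the claim follows.

Applying the claim to the labels in increasing order gives the expansion in (2). If $K$ is the first label with $a_K\ne0$, then $v^K$ occurs in the sum.

(3) Subtract from $\hat F_K/K!$, in increasing order, suitable multiples of the $\hat F_{K'}$ with $K'\succ K$. Ideals of $S$ are closed, so we obtain an element
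\[
f_K=\frac{v^K}{K!}+\sum_{I\succ K,\ I\ \mathrm{not\ admissible}}c_{IK}\frac{v^I}{I!}\ \in\ \fa .
\]
Any $f\in\fa$ equals $\sum_K\langle\xi^K,f\rangle f_K$, because the difference lies in $\fa$ and has no admissible monomial. Since $\langle p_I,f_K\rangle=c_{IK}-c_{IK}=0$, we have $p_I\in\fa^\perp$. If $p\in\fa^\perp$, subtracting a combination of the $p_I$ leaves an element $p'\in\fa^\perp$ with admissible terms only. Its coefficients are $\langle p',f_K\rangle=0$.
\end{proof}

\begin{lemma}\label{kernel}
Let $\varphi:S\to\CC[[z_1,\dots,z_d]]$ be a substitution of series without constant term, whose Jacobian matrix has rank $d$ over the field of fractions. If $\varphi(\fa)=0$, then $\ker\varphi=\fa$.
\end{lemma}

\begin{proof}
Let $A'$ be the linear part of $A$. If $(x_a)$ and $(y_j)$ are non-zero vectors, with first non-zero entries in the places $a_0$ and $j_0$, then $v_{h(a_0,j_0)}$ occurs in $\sum x_ay_jA'_{aj}$. So this linear form is not zero; that is, $A'$ is $1$-generic. The maximal minors of a $1$-generic $n\times(n+k)$ matrix of linear forms generate a prime ideal of codimension $k+1$ \cite[Theorem 6.4]{E}. By Proposition \ref{normal} (2), this prime ideal is the ideal of lowest-degree forms of $\fa$. So the associated graded ring of $S/\fa$ is a domain of dimension $g-k-1=d$, and the same is true of $S/\fa$.

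If $\ker\varphi\ne\fa$, then $\varphi(S)$ is a complete local domain of dimension $d'<d$. By Cohen's theorem it is finite over a power series subring $\CC[[y_1,\dots,y_{d'}]]$. Each $\varphi(v_m)$ is a simple root of a polynomial over this subring. Differentiating shows that $d\varphi(v_m)$ is a combination of $dy_1,\dots,dy_{d'}$ over the field of fractions of $\CC[[z]]$. The rank is then at most $d'$, a contradiction.
\end{proof}

\section{Vanishing of the derivatives of $\sigma$ on the strata}

Take a local parameter $z_i$ at $Q_i$, equal to $z$ in the standard case. Define polynomials $q_\gamma$, for $\gamma\in\mathbb Z_{\ge0}^d$, by
\begin{equation}\label{eq:q}
\varphi_m:=\sum_{i=1}^d\int_0^{z_i}\nu_m,\qquad
\exp\Big(\sum_{m\in G}\xi_m\varphi_m\Big)=\sum_\gamma q_\gamma(\xi)\,z^\gamma .
\end{equation}
Let $V_E$ be their linear span. We give $\xi_m$ the weight $m$ and the coefficient $b_{m,l}$ of (\ref{eq:nu}) the weight $l$. Our main theorem is the following.

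\begin{theorem}\label{main}
Let $(X,\infty)$, $k$ and $E$ be arbitrary, and regard the derivatives of $\sigma$ as functions on $Z$.
\begin{enumerate}
\item The $\sigma_K$ with $K$ admissible are linearly independent over $\CC$. For every other multi-index $I$ there are constants $c_{IK}$ with
\[
\sigma_I=\sum_{K\prec I,\ K\ \mathrm{admissible}}c_{IK}\,\sigma_K .
\]
\item For $p\in\CC[\xi]$, the function $p(\partial)\sigma$ is zero if and only if $p\in V_E$.
\item In the standard case, $c_{IK}$ is the value of a polynomial in the $b_{m,l}$ which has rational coefficients, depends only on $G,k,I,K$, and is homogeneous of weight $\wt I-\wt K$. Moreover, $\sigma_I=0$ if and only if $\xi^I$ is a linear combination of the finitely many $q_\gamma$ with $|\gamma|\le\wt I$.
\end{enumerate}
\end{theorem}

\begin{remark}
Every translate of $\WW^k$ contained in $\WW^{g-1}$ has the form $w(E)+\WW^k$. Indeed, if a line bundle of degree $d$ has no section, neither has its twist by $k$ general points. On any other translate the ideal $\fb$ of Proposition \ref{inverse} is $S$, and there are no relations. For $(r,s)$ curves $\sigma$ is even or odd, so the same $\sigma_I$ vanish on $\WW^k$ and on the set $\Theta^k=\WW^k\cup[-1]\WW^k$ used in \cite{MP}. Special divisors are covered point by point through the case $k=0$; we do not give a basis on a whole Brill--Noether locus $W^r_d$ with $r\ge1$.
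\end{remark}

We prove the theorem in three lemmas. From now on $A$ is the matrix of Proposition \ref{matrix}.

\begin{lemma}\label{ideal}
The function $p(\partial)\sigma$ vanishes on $Z$ if and only if $p\in\fa^\perp$.
\end{lemma}

\begin{proof}
The points $u$ of Proposition \ref{matrix} (2) form a dense $\Pi$-invariant subset $Y$ of $Z$. By Proposition \ref{inverse} it suffices to show that the series $\sigma(u+v)$, $u\in Y$, generate $\fa$. Put $\psi_B(D):=\det(t_j(P_i))_{j\notin B}$ and $\epsilon_B:=(-1)^{\sum(j_a-a)}$. Laplace expansion of (\ref{eq:det}) shows that $\sigma(u+v)\in\fa$ and that
\begin{equation}\label{eq:laplace}
\sigma(u+v)\equiv U(0)\sum_B\epsilon_B\,\psi_B(D)\,F_B\pmod{\fm\fa}.
\end{equation}
The $t_j$ are linearly independent, so the vectors $(t_j(P))_j$ with $P\ne\infty$ span $\CC^{n+k}$. Their $k$-fold exterior products, whose coordinates are the $\psi_B(D)$, span $\bigwedge^k\CC^{n+k}$. Hence the series (\ref{eq:laplace}) span $\fa/\fm\fa$, and Nakayama's lemma applies.
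\end{proof}

\begin{lemma}\label{span}
$\fa^\perp=V_E$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the substitution $v_m\mapsto\varphi_m$. For $u\in Z$ and small $z_i$, the point $u+(\varphi_m)_m$ lies over $\WW^{g-1}$. So $\varphi$ kills every series $\sigma(u+v)$, and hence kills $\fa$. Its Jacobian matrix has rank $d$, because the $\nu_m$ are linearly independent near each $Q_i$. By Lemma \ref{kernel}, $\ker\varphi=\fa$. Taylor's formula gives $\varphi(f)=\sum_\gamma\langle q_\gamma,f\rangle z^\gamma$, so $\ker\varphi=V_E^\perp$. As $S$ is the full dual of $\CC[\xi]$, we get $\fa^\perp=V_E$.
\end{proof}

\begin{lemma}\label{universal}
In the standard case, $p_I$ is a linear combination of the $q_\gamma$ with $|\gamma|\le\wt I$, and its coefficients $c_{IK}$ are as in Theorem \ref{main} (3).
\end{lemma}

\begin{proof}
Let $A^0_{aj}$ be the part of $A_{aj}$ of weight $h(a,j)$; it still starts with $v_{h(a,j)}$. The minors $F^0_B$ of $A^0$ are the parts of lowest weight of the $F_B$. Let $\fa^0$ be the ideal they generate, and let $\varphi^0$ be the substitution $v_m\mapsto(z_1^m+\dots+z_d^m)/m$. Then $\varphi(v^I)$ is $\varphi^0(v^I)$ plus terms of degree larger than $\wt I$. So $\varphi(F_B)=0$ implies $\varphi^0(F^0_B)=0$, and Lemma \ref{kernel} gives $\ker\varphi^0=\fa^0$. By Proposition \ref{normal} (2) applied to $A^0$, the polynomials $\varphi^0(v^I)$ with $I$ not admissible are linearly independent.

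The coefficient of $\xi^I$ in $q_\gamma$ is that of $z^\gamma$ in $\varphi(v^I)/I!$. It is a polynomial over $\mathbb Q$ in the $b_{m,l}$, homogeneous of weight $|\gamma|-\wt I$, and it is zero if this number is negative. For $|\gamma|=\wt I$ it is the coefficient of $z^\gamma$ in $\varphi^0(v^I)/I!$.

Let $I$ be non-admissible. By the independence just proved, some rational combination of the $q_\gamma$ with $|\gamma|=\wt I$ has $\xi^I$ as its only non-admissible term of weight $\wt I$. The choice depends only on $G,k,I$. Remove the non-admissible terms of lower weight by subtracting multiples of the $p_J$ with $\wt J<\wt I$. The result lies in $\fa^\perp$ and has $\xi^I$ as its only non-admissible term, so it is $p_I$. Both assertions follow by induction on $\wt I$.
\end{proof}

Part (1) of Theorem \ref{main} follows from Lemma \ref{ideal} and Proposition \ref{normal} (3), and part (2) from Lemmas \ref{ideal} and \ref{span}. If $\sigma_I=0$, then $I$ is not admissible and $p_I=\xi^I$, so Lemma \ref{universal} gives part (3). This completes the proof of Theorems \ref{main} and \ref{intro}.

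\begin{corollary}\label{count}
\begin{enumerate}
\item $\sigma_I$ vanishes on $Z$ unless $\deg_cI\ge\deg_c\natural$ for every $c\ge1$.
\item For $e\ge n$, the derivatives of order at most $e$ span on $Z$ a space of dimension
\[
\sum_{l=0}^k\binom{n-1+l}{l}\binom{e-n+g-l}{g-l}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Every admissible $K$ satisfies $K\succeq\natural$, which gives (1). In (2) we must count the admissible $K$ with $|K|\le e$. There are $\binom{n-1+l}{l}$ sets $B$ with $j_n=n+l$. By Lemma \ref{greedy}, the $v^K$ with $B(K)=B$ are the products of $v^{\natural_B}$ with the monomials in $g-l$ of the variables.
\end{proof}

The two vanishing conditions of Theorem \ref{known} are the extreme cases $c=1$ and $c$ large. The intermediate cases give more. For a $(5,7)$ curve and $k=4$, the index $\{23,1,1,1,1\}$ exceeds $\natural=\{11,4,1\}$ in order and in weight, but its derivative vanishes, as $c=4$ shows.

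\medskip
We turn to algebraic expressions. Let $\cI$ be the family of all $I$ such that $\sigma_I$ is not identically zero on $Z$, while $\sigma_J$ is for every $J\subsetneq I$. In the standard case this is $\cI_k$. By Proposition \ref{inverse}, $\sigma_I\ne0$ on $Z$ exactly when $I$ contains a member of $\cI$. Put $\psi:=\psi_{\{1,\dots,n\}}$.

\begin{theorem}\label{algebraic}
Let $k\ge1$.
\begin{enumerate}
\item $I\in\cI$ if and only if $v^I$ is minimal, under divisibility, among the monomials that occur in the $F_B$. The family $\cI$ is finite and contains all $\binom{n+k}{k}$ lists $\natural_B$.
\item Let $u$ and $D$ be as in Proposition \ref{matrix} (2). Then $\sigma_\natural(u)\ne0$ if and only if $\psi(D)\ne0$. In that case, for every $I\in\cI$,
\begin{equation}\label{eq:ratio}
\frac{\sigma_I(u)}{\sigma_\natural(u)}=\sum_B\epsilon_B\,\langle\xi^I,F_B\rangle\,\frac{\psi_B(D)}{\psi(D)} .
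\end{equation}
\item The ratios $\sigma_{\natural_B}/\sigma_\natural$ and the ratios $\psi_B/\psi$ span the same space of functions.
\item A non-zero ratio $\sigma_I/\sigma_\natural$ on $Z$ is invariant under $\Pi$ if and only if $I\in\cI$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{ideal}, $\sigma_I\ne0$ if and only if $v^I$ occurs in some $v^JF_B$. This gives the description of $\cI$, and Dickson's lemma gives finiteness. The monomial $v^{\natural_B}$ occurs in $F_B$ and has the least possible degree $n$. This proves (1).

If $I\in\cI$, then $\xi^I$ is orthogonal to $\fm\fa$. So (\ref{eq:laplace}) gives
\[
\sigma_I(u)=U(0)\sum_B\epsilon_B\langle\xi^I,F_B\rangle\psi_B(D).
\]
By Lemma \ref{order} (3), $v^\natural$ occurs only in $F_{\{1,\dots,n\}}$. Hence $\sigma_\natural(u)=U(0)\psi(D)$, and (2) follows. The matrix $(\langle\xi^{\natural_{B'}},F_B\rangle)$ is triangular with ones on the diagonal by Proposition \ref{normal} (1), which gives (3).

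Differentiating (\ref{eq:quasi}) gives
\[
\sigma_I(u+\ell)=c(\ell)e^{\eta(\ell)\cdot u}\sum_{J\subseteq I}\frac{I!}{J!\,(I-J)!}\,\eta(\ell)^{I-J}\sigma_J(u).
\]
For $I=\natural$ only the term $J=I$ survives on $Z$. So the ratio is invariant exactly when the sum over $J\subsetneq I$ vanishes for all $\ell$. By Lemma \ref{dense} this means that all those $\sigma_J$ vanish.
\end{proof}

For $|I|=n$, formula (\ref{eq:ratio}) is Kempf's equation of the tangent cone \cite{Ke} written in coordinates. It extends the formulae for $\natural_k^{(i)}$ in \cite[Theorem 5.24]{MP}. The additional lists often solve the inversion problem completely.

\begin{corollary}\label{inversion}
Suppose that $k\ge1$, $n\ge2$, and that $|K_X-E|$ maps $X$ birationally onto its image. Then the $\sigma_{\natural_B}/\sigma_\natural$ generate the field of rational functions on $\Sym^kX$.
\end{corollary}

\begin{proof}
The $\psi_B(D)$ are the Pl\"ucker coordinates of the span of $P_1,\dots,P_k$ in $\mathbb P^{n+k-1}$. By the general position theorem \cite[III.1]{ACGH}, any $n+k-1$ points of a general hyperplane section of the curve are independent. Since $k+1\le n+k-1$, the span of $k$ general points contains no other point of the curve. So the Pl\"ucker coordinates determine a general $D$, and we apply Theorem \ref{algebraic} (3).
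\end{proof}

Consider now the standard case for a smooth $(r,s)$ curve
\[
f(x,y):=y^r-x^s-\sum_{ri+sj<rs}\lambda_{ij}x^iy^j=0,\qquad r<s,\quad\gcd(r,s)=1 .
\]
Let $\phi_i$ be the monomial with a pole of order $N(i)$, which is unique for $i<g$. We use the customary basis $\nu_{2g-1-N(i)}=-\phi_i\,dx/f_y$. The $e_a$ are then $\phi_{n-1},\dots,\phi_0$, the $t_j$ are the $\nu_m$ with $m>d$, and the $\psi_B$ are Frobenius--Stickelberger determinants up to a common factor. Corollary \ref{inversion} applies when $k\le g-1-r$ and $s\le g-1+k$, since then $n\ge2$ and the $t_j$ include $dx/f_y$, $x\,dx/f_y$ and $y\,dx/f_y$ up to sign. The second inequality holds for all $k\ge1$ if $r\ge4$, and for $k\ge2$ if $r=3$.

Here $\phi_i\nu_m=\nu_{m-N(i)}$ for $i<n$ and $m>d$, so the linear part of $A$ is the matrix $(v_{m-N(i)})$. For example, on a $(3,7)$ curve with $k=2$, the sum in (\ref{eq:ratio}) for $|I|=2$ is the derivative $\partial_I$ of
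\[
\frac1{x_1-x_2}\begin{vmatrix}v_1&v_2&v_5&v_8\\ v_4&v_5&v_8&v_{11}\\ y_1&x_1^2&x_1&1\\ y_2&x_2^2&x_2&1\end{vmatrix}.
\]
Thus $P_1$ and $P_2$ are the solutions of
\[
\sigma_{\{5,1\}}x^2+\sigma_{\{8,1\}}x+\sigma_{\{11,1\}}=0,\qquad
\sigma_{\{5,1\}}y=\sigma_{\{8,2\}}x+\sigma_{\{11,2\}} .
\]
The lists of \cite{MP} give the first equation only.

Since the linear part of $A$ does not involve the $\lambda_{ij}$, the vanishing of $\sigma_I$ on $\WW^k$ depends only on $(r,s)$ when $|I|\le n_k$. The same is true when $\wt I\le N_k$, by Theorem \ref{main} (3). Neither range can be enlarged, and no rule in terms of the Young diagram can describe all the vanishing derivatives.

\begin{proposition}\label{moduli}
\begin{enumerate}
\item On the smooth $(4,5)$ curves $y^4+\lambda xy^3=x^5+1$ we have $\sigma_{\{2,2\}}=-\lambda\sigma_{\{3\}}$ on $\kappa^{-1}(\WW^3)$. So this derivative, of order $n_3+1$ and weight $N_3+1$, vanishes if and only if $\lambda=0$.
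\item Let $k\ge1$ and $m=2k+3$. On $y^2=x^{3m}-1$, all the derivatives $(\partial/\partial u_m)^e\sigma$ vanish on $\kappa^{-1}(\WW^k)$. If $f\in\mathbb Q[x]$ is monic of degree $3m$ with the full symmetric group as Galois group, then on $y^2=f(x)$ only finitely many $\sigma_I$ vanish on $\kappa^{-1}(\WW^k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Here $G=\{1,2,3,6,7,11\}$ and $\natural_3=\{3\}$. With $z=x/y$, the equation gives $y=z^{-5}(1+\lambda z+O(z^2))$ and $x=zy$. Hence
\[
\nu_1=(1-\lambda z+O(z^2))\,dz,\qquad \nu_2=z\nu_1,\qquad \nu_3=z^2\nu_1 .
\]
In the parameter $\tau=\int_0^z\nu_1$ we have $z=\tau+\lambda\tau^2/2+O(\tau^3)$. The two points $\pm\tau$ have Abel image $v$ with
\[
v_1=0,\qquad v_2=\tau^2+O(\tau^4),\qquad v_3=\tfrac\lambda2\tau^4+O(\tau^6),
\]
the other coordinates being $O(\tau^6)$. For $u\in\kappa^{-1}(\WW^3)$ we have $\sigma(u+v)=0$. The coefficients of $\tau^2$ and $\tau^4$ give $\sigma_{\{2\}}=0$ and $\sigma_{\{2,2\}}+\lambda\sigma_{\{3\}}=0$. Finally $\sigma_{\{3\}}\neq0$ by Theorem \ref{main}.

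(2) The genus is $3k+4$, so $d=m$. On the first curve, the automorphism $x\mapsto\zeta x$ with $\zeta^m=1$ fixes $\infty$ and multiplies $\nu_l$ by $\zeta^{(3m-l)/2}$, for $l=1,3,\dots,3m-2$. Only $\nu_m$ is invariant under all of them. So the Abel images of the orbits of points near $\infty$ fill a neighbourhood of $0$ in the $u_m$-axis. These orbits have degree $d$, so $\sigma(u+v)=0$ for $u\in\kappa^{-1}(\WW^k)$ and $v$ on that axis.

The Jacobian of the second curve has endomorphism ring $\mathbb Z$ by Zarhin's theorem \cite{Z}, so it is simple. The Zariski closure of the image of an affine line is a translate of a non-zero Abelian subvariety, hence the whole Jacobian. So $\sigma$ vanishes on no line, and for each $l\in G$ some $(\partial/\partial u_l)^{e_l}\sigma$ is non-zero at the origin. By Proposition \ref{inverse}, $\sigma_I$ can vanish on $\kappa^{-1}(\WW^k)$ only if each $l$ occurs in $I$ fewer than $e_l$ times.
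\end{proof}

\end{document}
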